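\documentclass[letterpaper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Aa}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conc}{conc}

\title{Topological characterization of Schottky sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

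\begin{document}

\begin{abstract}
We characterize the collections of disjoint Jordan regions in the $2$-sphere that can be mapped onto round disks by a homeomorphism of the sphere. This solves a problem of Ntalampekos. Apart from two evident restrictions on contact points there is a single condition: every point must admit cutoff functions of arbitrarily small support whose squared oscillations on the regions have bounded sum. No metric or regularity assumption is made, and the contact graph is arbitrary. As consequences, we obtain a local-to-global principle for Schottky sets and show that for uniform quasidisks the restrictions on contact points suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A \textit{Schottky set} is what remains of the Riemann sphere $\Ch$ after the removal of disjoint open round disks. Extending a theorem of Bonk on carpets \cite{Bon}, Ntalampekos \cite{Nta25} showed that disjoint Jordan regions can be made round by one quasiconformal map exactly when each pair of them can, with uniform distortion. He pointed out that it was not known when the regions can be made round by a mere homeomorphism, and asked for a topological characterization of Schottky sets \cite[Problem 1.2]{Nta25}.

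Three necessary conditions are listed in \cite{Nta25}: two closed regions share at most one point, no three share a point, and the diameters tend to zero. Ha\"issinsky, Paoluzzi and Walsh \cite{HPW} take these as the definition of a \textit{topological Schottky set}. They are sufficient for finitely many regions, by the circle packing theorem \cite{Koe}, and for Sierpi\'nski carpets, by Whyburn's theorem \cite{Why}. In general they are not sufficient. Pack the unit disk $\D$ by circles in the pattern of the $7$-regular triangulation and collapse $\Ch\setminus\D$ to a point. The resulting regions cannot be made round, because this triangulation has no packing that fills the plane \cite{HS}. For one-ended triangulations, He and Schramm \cite{HS} describe this obstruction by a discrete extremal length. An arbitrary collection is much less structured. It may accumulate along continua, and its contact graph may be disconnected or empty.

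Other results start from geometric or dynamical data. Disjoint continua with square-summable diameters are uniformized by disks in \cite{Nta23}, with a map that need not be a homeomorphism. Luo and Ntalampekos \cite{LN} determine which geometrically finite Julia sets are quasiconformally equivalent to Schottky sets. Here we settle the topological problem in general.

\subsection{Main result}
Let $\{U_i\}_{i\in I}$ be disjoint Jordan regions in $\Ch$. We write $K_i=\overline{U_i}$ and $S=\Ch\setminus\bigcup_iU_i$. For a continuous function $u$ on $\Ch$ we set
$$\osc_iu=\diam u(K_i),\qquad E(u)=\sum_{i\in I}(\osc_iu)^2.$$
A \textit{cutoff at $p$} is a continuous function $\Ch\to[0,1]$ that equals $1$ near $p$.

\begin{theorem}\label{thm:main}
Let $\{U_i\}_{i\in I}$ be disjoint Jordan regions in $\Ch$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item A homeomorphism of $\Ch$ maps the regions $U_i$ onto round disks with distinct boundaries.
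\item The regions satisfy these three conditions.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For $i\ne j$ the set $K_i\cap K_j$ has at most one point.
\item No point lies in three of the sets $K_i$.
\item For each $p\in\Ch$ there is $M(p)<\infty$ such that every neighborhood of $p$ contains the support of a cutoff $u$ at $p$ with $E(u)\le M(p)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (c) refers only to continuous functions, so it is topological. It is automatic if $I$ is finite. For a carpet it holds with $M=1$, as one sees by collapsing each $K_i$ to a point. In the example above it fails at the collapsed point.

\begin{corollary}\label{cor:quasi}
Disjoint uniform quasidisks can be mapped onto round disks with distinct boundaries by a homeomorphism of $\Ch$ if and only if they satisfy {\rm(a)} and {\rm(b)}.
\end{corollary}

In contrast with \cite{Nta25}, nothing is assumed here about the way in which two regions approach each other.

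\begin{corollary}\label{cor:local}
Assume {\rm(a)}. Suppose that every point has an open neighborhood $N$ with an embedding $h\colon N\to\Ch$ and disjoint open round disks $B_i$ such that $h(N\cap U_i)=h(N)\cap B_i$ whenever $U_i$ meets $N$. Then {\rm(i)} holds.
\end{corollary}

\begin{remark}
The theorem also decides whether a compact set $S\subset\Ch$ is abstractly homeomorphic to a Schottky set $T$ that is not a circle. Indeed, the peripheral circles of $T$ do not separate $T$ \cite[Proposition 2.3]{BKM}, so their images bound complementary regions of $S$. Hence the homeomorphism extends to a continuous injection of $\Ch$, which must be onto.
\end{remark}

\subsection{Proof outline}
The content of the theorem is that (ii) implies (i). Given a conformal structure outside finitely many regions, Koebe's theorem makes those regions round. The hypotheses provide no such structure, so we construct one together with the functions that will control the limit.

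\subsubsection*{Flat maps}
Call a finite list of functions of finite energy \textit{flat} if it maps $S$ into a finite graph. For a flat list there are conformal structures in which all its members have negligible Dirichlet integral away from the regions. We build one infinite list by adding a function at a time, perturbing the earlier ones so as to stay flat.

\subsubsection*{Preventing collapse}
The list has to separate points. A new function must then cross the level curves of the old ones, and flatness allows such crossings only inside the regions. In Section \ref{sec:tame} we use (c) to push almost all level curves through a dense set of regions.

\subsubsection*{Preventing blow-up}
In Section \ref{sec:alt} we prove an alternative for each pair of arcs. We can add either a function of bounded energy that separates the arcs, or a function of small energy that varies around every loop between them. The second function comes from a random path joining the arcs. The difficulty is to make it continuous, since the path may pass through some point with positive probability. We average over a binary tree of extremal problems, arranged so that each point is harmless for almost every branch. In Section \ref{sec:proof} we show that a point which is blown up in the limit violates both alternatives.

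\subsubsection*{Related ideas}
The energy $E$ is the discrete part of Schramm's transboundary energy \cite{Sch}. Recovering a conformal structure from modulus conditions goes back to Cannon \cite{Can}, and conjugate functions and points of zero capacity are central in Rajala's work \cite{Raj}. The closest precedent for our scheme is the recent proof of Koebe's conjecture \cite{OAI}. There too one selects compatible test functions, using an alternative between barriers and random paths, and then adapts the conformal structure to them. In that setting the structure is given off a totally disconnected set and the test functions may be discontinuous. Here no structure is given and continuity is essential. We use no result of \cite{OAI}.

\section{Preliminaries}

\subsection{Notation}
Distances and balls refer to the spherical metric $\sigma$, and $|\cdot|$ denotes length or area. We use two standard facts of plane topology.
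\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If a relatively closed subset of a simply connected domain, or of a closed rectangle, separates two points, then so does one of its components. If $O$ is a subdomain, then each component of the complement of $\overline O$ has connected relative boundary. See \cite[Chapter II]{Wil}.
\item\label{T2} By the Schoenflies theorem, one or two regions satisfying (a) can be made round by a homeomorphism of $\Ch$. In particular their complement is locally path connected, and it stays path connected after the removal of two points.
\end{enumerate}

\subsection{Cutoffs}
Suppose that $|U_i\cap B(x,r)|\ge\tau r^2$ whenever $x\in K_i$ and $r\le\diam K_i$. This holds for round disks with a universal $\tau$, and for uniform quasidisks by \cite[Corollary 2.3]{Sch}. Comparing areas gives
\begin{equation}\label{eq:fat}
\sum_{i:\,K_i\cap \overline B(z,2r)\ne\emptyset}\min\{\diam K_i,r\}^2\le c(\tau)r^2.
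\end{equation}
Hence the \textit{tents} $\min\{1,(2-\sigma(p,\cdot)/r)_+\}$ have bounded energy, and (c) holds. As (a) and (b) are clear for round disks, (i) implies (ii).

\textit{From now on we assume} (ii). Only finitely many $K_i$ have diameter greater than a given $\eps$. Otherwise they accumulate at some point, and cutoffs there with small support have infinite energy. It follows that $S$ is a locally connected continuum \cite[Proposition 5.3]{HPW}. The countably many points lying in two sets $K_i$ are called \textit{contact points}.

\begin{lemma}\label{lem:ring}
For every $p$ and $\eps>0$, each neighborhood of $p$ contains the support of a cutoff $\phi$ at $p$ with $\sum_{i:\,p\notin K_i}(\osc_i\phi)^2<\eps$. In particular we may take $E(\phi)\le3$.
\end{lemma}

\begin{proof}
Choose cutoffs $u_1,\dots,u_m$ as in (c), supported in decreasing neighborhoods $N_1,\dots,N_m$ of $p$. Take $N_{k+1}$ so small that $u_k=1$ on each $K_i$ that meets $N_{k+1}$ and does not contain $p$. On a set $K_i$ not containing $p$, at most one $u_k$ is non-constant. So for the average of the $u_k$ the sum is at most $M(p)/m$.
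\end{proof}

We may assume that $\bigcup_iU_i$ is dense. Indeed, add round disks $B_1,B_2,\dots$ with disjoint closures in $\inter S$ and union dense in $\inter S$, as follows. After choosing $B_j$, fix finitely many cutoffs of energy at most $3$, whose supports have diameter less than $1/j$ and miss $\overline{B_1},\dots,\overline{B_j}$, such that each point of $\partial S$ has one of them as a cutoff. Take each later disk $B_l$ so small that these functions oscillate by at most $2^{-l}$ on it. For the enlarged collection, (c) holds on $\partial S$ by construction and on $\inter S$ by \eqref{eq:fat}.

Thus we take $I=\N$. We fix homeomorphisms $\overline\D\to K_i$ that are conformal in $\D$. The image of a disk $\{|z|\le r\}$, $r<1$, is a \textit{core} of $K_i$. The rest of $K_i$ is the corresponding \textit{collar}, and the images of radii are \textit{radial segments}.

\subsection{Functions of finite energy}
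Let $\HH$ be the Banach space of continuous real functions on $\Ch$ with $\|u\|=\max|u|+E(u)^{1/2}<\infty$. We shall use the following facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A Lipschitz function of finitely many elements of $\HH$ lies in $\HH$. Taking maxima of cutoffs, for two disjoint closed sets we find a function in $\HH$ with values in $[0,1]$ that is $0$ near one set and $1$ near the other.
\item\label{H2} If $u_k\to u$ uniformly and $\lim_n\limsup_k\sum_{i>n}(\osc_iu_k)^2=0$, then $u_k\to u$ in $\HH$.
\item A continuous function on $S$ extends continuously to $\Ch$ with $u(K_i)=u(\partial K_i)$ for all $i$. So we may define elements of $\HH$ on $S$ only. When perturbing a given function on $S$, we extend the difference in this way.
\item\label{H4} Let $g\in\HH$ take values in a compact interval $I_g$, and let $C\subset I_g$ be compact. The function $\psi_C(t)=t-|(I_g\setminus C)\cap(-\infty,t]|$ is $1$-Lipschitz and is constant on each component of $I_g\setminus C$. By \ref{H2}, $\psi_C\circ g\to g$ in $\HH$ as $|I_g\setminus C|\to0$.
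\end{enumerate}

\subsection{Flat maps}
A map $V\in\HH^m$ is \textit{flat} if $V(S)$ lies in a finite union of line segments. It is \textit{driven by} $g\in\HH$ if there are finitely many open sets $N_a$ covering $S$, Lipschitz piecewise linear maps $\Psi_a\colon\R\to\R^m$, and $\eta>0$ such that $V=\Psi_a\circ g$ on $N_a\cap S$ and
$$\Psi_a(s)=\Psi_b(s)\quad\text{whenever $x\in N_a\cap N_b$ and $|s-g(x)|<\eta$}.$$
If $|g'-g|<\eta$, the maps $\Psi_a\circ g'$ then agree on overlaps and define a map $V[g']$ near $S$. Its restriction to $S$ is flat when $g'\in\HH$. All but finitely many $K_i$ lie in a single $N_a$. So by \ref{H2}, $V[g']\to V$ in $\HH^m$ as $g'\to g$ in $\HH$.

\begin{lemma}\label{lem:driven}
Every flat map is a limit in $\HH^m$ of flat maps, each driven by some function.
\end{lemma}

\begin{proof}
Let $V(S)$ lie in a finite graph with straight edges. Let $\lambda$ be a linear functional that is non-constant on each edge, and set $g=\lambda\circ V$. Let $P$ map each edge onto itself, collapsing a short segment at each end and being affine in between. On $S\cap V^{-1}(e)$ we have $P\circ V=\Psi_e\circ g$, where $\Psi_e\colon\R\to e$ is constant near and beyond each endpoint of $\lambda(e)$. Use $\Psi_e$ near the preimage of the middle part of the edge $e$, and a constant map near the preimage of each vertex. This shows that $P\circ V$ is driven by $g$. As the collapsed segments shrink, $P\circ V\to V$ by \ref{H2}.
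\end{proof}

The next argument is essentially due to Preiss and Matou\v sek; see \cite{Mat,ACP}.

\begin{lemma}\label{lem:collapse}
Let $Z\subset\R^2$ be a compact set of area zero and let $\eps>0$. There is a map $\Phi\colon\R^2\to\R^2$, $1$-Lipschitz for the norm $|x|+|y|$ and within $\eps$ of the identity, such that $\Phi(Z)$ lies in a finite union of segments.
\end{lemma}

\begin{proof}
Cover $Z$ by $m$ squares of a grid of side $\delta$, where $4\sqrt m\,\delta<\eps$, and rescale so that $\delta=1$. By the Erd\H os--Szekeres theorem, at least $\sqrt m$ of the squares form a monotone chain. After a reflection, their lower right corners lie on a bi-infinite increasing lattice path. In the coordinates $s=x+y$, $t=y-x$ this path is the graph of a $1$-Lipschitz function $f$. The chain lies in the ribbon $f(s)\le t\le f(s)+2$, which is a union of grid squares. The map
$$(s,t)\mapsto\big(s,\operatorname{median}\{t-2,f(s),t\}\big)$$
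is $1$-Lipschitz for $\max\{|s|,|t|\}=|x|+|y|$ and moves points by at most $2$. It collapses the ribbon onto the path and is a lattice translation on each side of the ribbon. So it maps grid lines into grid lines and leaves at most $m-\sqrt m$ squares. After at most $2\sqrt m$ such steps no square remains.
\end{proof}

\begin{lemma}[Adding a coordinate]\label{lem:add}
Let $V$ be driven by $g_0$ and let $\eps>0$. There is $\delta>0$ such that if $g,v\in\HH$, $\|g-g_0\|<\delta$, and $(g,v)(S)$ has area zero, then $(V,v)$ is within $\eps$ of a flat map in $\HH^{m+1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:collapse} to $(g,v)(S)$ and set $(g',v')=\Phi\circ(g,v)$. By \ref{H2} this pair is as close to $(g,v)$ as we wish. The map $(V[g'],v')$ is flat, since locally it is a piecewise linear function of $(g',v')$.
\end{proof}

\section{Functions with totally disconnected level sets}\label{sec:tame}

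We call $g\in\HH$ \textit{tame} if it has the following two properties.
\begin{enumerate}[label=(\arabic*)]
\item The set $S\cap g^{-1}(t)$ is totally disconnected for a.e.\ $t$.
\item For some $\delta>0$, each $q\in S$ lies on two continua in $S$ of diameter at least $\delta$, with $g\ge g(q)$ on one and $g\le g(q)$ on the other.
\end{enumerate}

\begin{proposition}\label{prop:tame}
Tame functions are dense in $\HH$.
\end{proposition}

\subsection{Walls}
Let $\Omega$ be a simply connected domain or a closed rectangle, with two marked points $a\ne b$. In this subsection closures and boundaries are relative to $\Omega$. We write $E_\Omega(w)=\sum_{i:\,U_i\subset\Omega}(\diam w(U_i))^2$.

A continuous function on $\Omega$ is \textit{carried by} a set $G$ if it is locally constant outside a closed subset of $G$, which we call a \textit{carrier}. Off a carrier it takes only countably many values. A \textit{wall} is a continuous function $h\colon\Omega\to[0,1]$ carried by $S$ with $h(a)=1$ and $h(b)=0$. A wall is constant on each $U_i\subset\Omega$. A \textit{separator} of $w$ is a closed connected subset of $S\cap\Omega$ that separates $a$ from $b$ and on which $w$ is constant. We call $w$ \textit{sparse} if its separators have only countably many levels.

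\begin{lemma}\label{lem:wall}
Let $w$ be continuous on $\Omega$ and let $F\subset S\cap\Omega\setminus\{a,b\}$ be closed. If $F\cap w^{-1}(t)$ separates $a$ from $b$ for uncountably many $t$, then there is a wall carried by $F$.
\end{lemma}

\begin{proof}
These $t$ form a closed set, which supports a non-atomic probability measure $\nu$. Let $h(x)$ be the $\nu$-measure of the open set of those $t$ for which a path joins $a$ to $x$ in the complement of $F\cap w^{-1}(t)$. Then $h(a)=1$ and $h(b)=0$. For each path $\beta$ from $x$ to $x'$ we have $|h(x)-h(x')|\le\nu(w(\beta\cap F))$. So $h$ is continuous and locally constant off $F$.
\end{proof}

In the next two lemmas $\Omega$ is a domain.

\begin{lemma}\label{lem:gadget}
Suppose that some wall $h$ is carried by an open set $G\subset\Omega$, and let $\eps>0$. Then there is a sparse function $\tilde h\colon\Omega\to[0,1]$ carried by $G$ with $\tilde h(a)=1$, $\tilde h(b)=0$, and $E_\Omega(\tilde h)<\eps$.
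\end{lemma}

\begin{proof}
Let $J\subset(0,1)$ be an open interval and $G_J=G\cap h^{-1}(J)$. We first find such a function carried by $G_J$ with energy at most $3$.

Fix $s\in J$. Let $W$ be the component of $\{h>s\}$ containing $a$, and $W'$ the component of $\Omega\setminus\overline W$ containing $b$. At a point of $\partial W'$ the function $h$ equals $s$ and is not locally constant. So some ball $B\subset G_J$ meets both $W$ and $W'$. Pick $x\in B\cap W$. There is a simple arc from $x$ to $b$ consisting of an arc $\beta\subset B$ followed by an arc $\beta'\subset W'$. As $\bigcup_iU_i$ is dense, a small deformation puts their common endpoint $z$ outside $S$.

Let $\mathcal Z$ be the family of walls that are carried by $G_J$ and vanish on $\beta'$. For $h'\in\mathcal Z$ let $O(h')$ be the component of $\inter\{h'=1\}$ containing $a$, and let $O$ be the union of these sets. For small $\eta>0$, the function equal to $\min\{1,(h-s)/\eta\}$ on $W$ and to $0$ elsewhere lies in $\mathcal Z$ and shows that $x\in O$. All members of $\mathcal Z$ vanish on a fixed neighborhood of $z$. Hence the first point $y$ of $\beta$ outside $O$ exists and is not on $\beta'$.

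Let $\phi$ be a cutoff at $y$ supported in $B\setminus\beta'$ with $E(\phi)\le3$. Choose $h'\in\mathcal Z$ such that $O(h')$ meets a ball about $y$ on which $\phi=1$. The function $h_J=\max\{h',\phi\}$ is carried by $G_J$ and has $E_\Omega(h_J)\le3$. It vanishes on $\beta'$ and equals $1$ on a domain containing $a$ and $y$.

Suppose that $h_J$ is not sparse. Apart from countably many levels, its separators lie in its carrier. For small $\eta>0$ we may thus apply Lemma \ref{lem:wall} to the set of points of $S$ in the carrier at which $\eta\le h_J\le1-\eta$. This gives $h''\in\mathcal Z$ with $y\in O(h'')$, a contradiction.

Now let $\tilde h$ be the average of the functions $h_J$ over $m$ disjoint intervals $J$. No $U_i\subset\Omega$ meets two of the sets $G_J$, so $E_\Omega(\tilde h)\le3/m$. Apart from countably many levels, a separator of $\tilde h$ lies in the carrier of a single $h_J$. The other terms are constant on it, with values in a countable set. So $\tilde h$ is sparse.
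\end{proof}

\begin{lemma}\label{lem:path}
Let $w_0\in\HH$ and $\eps>0$. There are a continuous function $w$ on $\Omega$ and a path $\gamma\subset\Omega$ from $a$ to $b$ such that $|w-w_0|<\eps$, $E_\Omega(w)^{1/2}\le5E(w_0)^{1/2}+1$, and $w(\gamma\cap S)$ is finite.
\end{lemma}

\begin{proof}
It suffices to find a sparse $w$ with these bounds. Indeed, take a totally disconnected compact set $C$, of nearly full measure in an interval containing the range of $w$, that avoids $w(a)$, $w(b)$, and the levels of separators. By \ref{T1} some path $\gamma$ from $a$ to $b$ misses $S\cap w^{-1}(C)$. Then $\psi_C\circ w$ takes finitely many values on $\gamma\cap S$.

Let $0<\delta<\min\{1,\eps/3\}$. Put $H_0=\{a\}$ and $W_0=\Omega$. Given a connected set $H_j$ on which $w_0$ equals a constant $c_j$, let $O_j$ be the component of $\{|w_0-c_j|<\delta\}$ containing $H_j$. If $b\notin\overline{O_j}$, let $W_{j+1}$ be the component of $\Omega\setminus\overline{O_j}$ containing $b$, and put $H_{j+1}=\partial W_{j+1}$. This set is connected by \ref{T1}, so $c_{j+1}=c_j\pm\delta$. If $b\in\overline{O_j}$, put $H_{j+1}=\{b\}$, $c_{j+1}=w_0(b)$, $W_{j+1}=\emptyset$, and stop. A fixed path from $a$ to $b$ meets the sets $H_j$ in order, so the process does stop.

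The sets $X_j=(\Omega\setminus W_j)\cup H_j$ and $X_j'=W_{j+1}\cup H_{j+1}$ are closed and connected, and contain $a$ and $b$ respectively. The open sets $P_j=\Omega\setminus(X_j\cup X_j')$ partition $\Omega\setminus\bigcup_jH_j$. Since $X_j\cup O_j\cup X_j'$ is connected, every subset of $P_j$ that separates $a$ from $b$ meets $O_j$.

If the separators of $w_0$ in $P_j$ have only countably many levels, we set $w=w_0$ on $P_j$. Otherwise, note that these separators lie in $G=O_j\cap P_j$. Uncountably many of their levels lie in some compact interval $T\subset(c_j-\delta,c_j+\delta)\setminus\{c_j,c_{j+1}\}$, and $S\cap G\cap w_0^{-1}(T)$ is closed. Lemmas \ref{lem:wall} and \ref{lem:gadget} give a sparse $\tilde h_j$ carried by $G$, of arbitrarily small energy, equal to $1$ near $X_j$ and to $0$ near $X_j'$. Let $\hat w_j$ be the truncation of $w_0$ to $[c_j-\delta,c_j+\delta]$. On $P_j$ we set
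$$w=w_0-\hat w_j+c_{j+1}+(c_j-c_{j+1})\tilde h_j.$$
With $w=w_0$ on each $H_j$, the function $w$ is continuous and $|w-w_0|\le2\delta$.

Let $U_i\subset\Omega$. If $\osc_iw_0\ge\delta$, then $\diam w(U_i)\le5\osc_iw_0$. Otherwise $U_i$ meets at most two sets $P_j$, and $\diam w(U_i)\le3\osc_iw_0+\sum_j\diam\tilde h_j(U_i)$. This gives the energy bound.

Finally, a separator of $w$ at a level different from all $c_j$ lies in some $P_j$ and meets $O_j$. If $P_j$ was modified, then $w$ is an affine function of $\tilde h_j$ on $\overline{O_j}\cap P_j$, and takes countably many values on $\partial O_j\cap P_j$. So, apart from countably many levels, the separator stays in $O_j$ and is a separator of $\tilde h_j$. Hence $w$ is sparse.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tame}}
Let $R\subset\C$ be a closed rectangle, with one pair of opposite sides called top and bottom. A \textit{crossing} of $R$ is a continuum in $R$ that meets both. Let $T_R(g)$ be the set of $t$ for which $S\cap g^{-1}(t)$ contains a crossing. It is compact, and $\{g\in\HH:|T_R(g)|<\eps\}$ is open, since Hausdorff limits of crossings are crossings. In Steps 1--3 we show that this set is dense. Every non-degenerate continuum contains a crossing of some rectangle with rational vertices. So Baire's theorem will imply that the functions satisfying (1) are dense.

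\subsubsection*{Step 1: thin strips}
Fix $g\in\HH$. By \textit{leaves} we mean those components of the sets $S\cap R\cap g^{-1}(t)$ that are crossings. They are pairwise disjoint and their union is compact. They are ordered from left to right by the position of their leftmost point $x(Z)$ on the horizontal midline. For leaves $Z<Z'$, the \textit{strip} $\Sigma(Z,Z')$ is the component of $R\setminus(Z\cup Z')$ whose closure meets both. The leaves that it contains are those between $Z$ and $Z'$.

Call a leaf $Z$ \textit{regular} if
\begin{itemize}
\item each one-sided neighborhood of $x(Z)$ contains points $x(Z')$ of leaves with uncountably many levels, and
\item the set $P(Z)=\bigcap_{Z'<Z<Z''}\Sigma(Z',Z'')$ has empty interior.
\end{itemize}
By the Lindel\"of property, the leaves violating the first condition have only countably many levels. The sets $P(Z)$ of the other leaves are pairwise disjoint, so only countably many of them have interior.

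If $Z$ is regular, then $P(Z)$ is a continuum, namely the decreasing intersection of the closed strips around $Z$. Having no interior, it consists of limits of points on leaves $Z'$ with $x(Z')\to x(Z)$. So $P(Z)\subset S$ and $g$ is constant on $P(Z)$. Thus $P(Z)=Z$; that is, the strips around $Z$ shrink to $Z$.

Given $\delta>0$, the regular leaves are therefore covered by countably many strips with regular sides on which $g$ oscillates by less than $\delta$. Remove these strips one at a time from the union of all leaves. The remainders are compact and decrease to a set with countable image under $g$. So finitely many of the strips cover all leaves except some whose levels lie in a set of measure less than $\eps$. We subdivide them along their sides to make them disjoint, and call them the \textit{selected strips}. Their closures miss the vertical sides of $R$.

\subsubsection*{Step 2: a switch}
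Let $R_0$ be the middle third of $R$. Fix $w_0\in\HH$ equal to $1$ on the top third of $R$ and to $0$ on the bottom third. We claim that there is $M<\infty$ with the following property. For regular leaves $Z_1<Z_2$ there is a continuous $h\colon\inter R\to[0,1]$ such that
\begin{itemize}
\item $h$ is carried by $\Sigma(Z_1,Z_2)$, and outside this strip it is $1$ on the side of $Z_1$ and $0$ on the side of $Z_2$;
\item $E_{\inter R}(h)\le M$;
\item only finitely many sets $S\cap h^{-1}(s)$ contain a crossing of $R_0$.
\end{itemize}

The set $\Omega=\Sigma(Z_1,Z_2)\cap\inter R$ is a simply connected domain. Take $a,b\in\Omega$ that are joined to the top and the bottom of $R$ by short segments in the strip. Apply Lemma \ref{lem:path} with $\eps=1/4$, and replace $w$ by the truncation of $2w-1/2$ to $[0,1]$. Then $w=1$ on the top third and $w=0$ on the bottom third. Prolong $\gamma$ by the two segments. It now separates $Z_1$ from $Z_2$ in $R$, and $w$ still takes finitely many values on $\gamma\cap S$.

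Since $Z_1$ is regular, there are leaves $Z_1<Z'<Z''$, with uncountably many levels between $Z'$ and $Z''$, such that $\overline{\Sigma(Z_1,Z'')}$ misses $\gamma$. Apply Lemma \ref{lem:wall} in $R$ to $g$ and $S\cap\overline{\Sigma(Z',Z'')}$. We get a wall $h_1$ that is $1$ near $Z_1$ and vanishes outside the component of $R\setminus\gamma$ containing $Z_1$. Likewise there is a wall $h_2$ that is $0$ near $Z_2$ and is $1$ outside the component containing $Z_2$. On $\Omega$ we set
$$h=\max\{h_1,\min\{h_2,w\}\},$$
and we extend $h$ by $1$ and $0$ as prescribed. Its energy is at most $E_\Omega(w)$, which is bounded independently of $Z_1$ and $Z_2$.

Let $H$ be a crossing of $R_0$ in $S\cap h^{-1}(s)$, where $0<s<1$. At a top point of $H$ we have $h_2=s<1$, and at a bottom point we have $h_1=s>0$. So $H$ meets $\gamma$, where $h=w$. Hence $s\in w(\gamma\cap S)$, which proves the claim.

\subsubsection*{Step 3: the perturbation}
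Fix $\chi\in\HH$ with values in $[0,1]$, equal to $1$ on $R_0$ and to $0$ near the top and bottom of $R$. Divide each selected strip $\Sigma(Z,Z')$ by regular leaves into $m$ strips, and let $h^1,\dots,h^m$ be their functions from Step 2. On $\Sigma(Z,Z')$ put
$$\tilde g=g(Z')+\frac{g(Z)-g(Z')}m\sum_{l=1}^mh^l,\qquad g'=g+\chi\cdot(\tilde g-g).$$
Elsewhere put $g'=g$. Then $g'$ is continuous and $|g'-g|\le\delta$. With finitely many exceptions, independent of $\delta$ and $m$, a region on which $g'\ne g$ lies in one selected strip. For such a region
$$\osc_ig'\le\osc_ig+\osc_i\tilde g+\delta\osc_i\chi.$$
Each selected strip contributes at most $\delta^2M/m$ to $\sum(\osc_i\tilde g)^2$. By \ref{H2}, $g'$ is close to $g$ in $\HH$ if $\delta$ is small and then $m$ is large.

Let $H\subset S$ be a crossing of $R$ on which $g'=t$. If $H$ meets a side of a selected strip, there are finitely many possibilities for $t$. If $H$ misses the closed selected strips, it lies in an uncovered leaf. Otherwise $H$ lies in a selected strip and contains a crossing of $R_0$ on which $\tilde g=t$. By Step 2 this leaves finitely many $t$. Hence $|T_R(g')|<\eps$.

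\subsubsection*{Step 4: removing small local extrema}
Let $g$ satisfy (1). We use Lebesgue's straightening. For small $\delta>0$ and $x\in S$, let $g^-(x)$ be the maximum of $\min_Yg$ over all continua $Y\subset S$ through $x$ of diameter at least $\delta$. Then $g^-\le g$, and $g^-\to g$ uniformly as $\delta\to0$. If $x,x'$ lie on a continuum $Y\subset S$, then $g^-(x')\ge\min\{g^-(x),\min_Yg\}$. Hence $g^-$ oscillates no more than $g$ on each continuum in $S$. Since $S$ is locally connected, it also follows that $g^-$ is continuous, and locally constant where $g^-<g$. Each $x$ lies on a continuum of diameter at least $\delta$ on which $g^-\ge g^-(x)$.

Apply the same operation to $g^-$ with the order reversed, and call the result $g^+$. It has the second continuum required in (2). To find the first, follow the closure of the component of $\{g^+>g^-\}$ containing $x$, if there is one, to a point where $g^+=g^-$. Then continue along the continuum for $g^-$. Apart from countably many levels, the level sets of $g^+$ in $S$ lie in those of $g$. So $g^+$ is tame, and $g^+\to g$ in $\HH$ as $\delta\to0$ by \ref{H2}. \qed

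\section{An alternative for pairs of arcs}\label{sec:alt}

\subsection{Compatible functions}
Let $g$ be tame and write $F_t=S\cap g^{-1}(t)$. Fix a totally disconnected compact set $C_0\subset I_g$ such that, for $t\in C_0$, the set $F_t$ is totally disconnected and contains no contact point. We can make $|I_g\setminus C_0|$ as small as we like.

For compact $C\subset C_0$, let $\Aa_C$ consist of all $u\in\HH$ such that each point of $S\cap g^{-1}(C)$ has a neighborhood in $S$ on which $u$ is a Lipschitz function of $g$. This class contains $g$, is closed under Lipschitz functions of several variables, and grows as $C$ shrinks. It contains all cutoffs supported sufficiently near a point $q$ with $g(q)\notin C$. For $u\in\Aa_C$ and $t\in C$ the set $u(F_t)$ is finite.

The separating functions in \ref{H1} can be found in $\Aa_C$. Indeed, $S\cap g^{-1}(C)$ is totally disconnected. So it splits into two compact parts that can be adjoined to the two given closed sets while keeping them disjoint.

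By Fubini's theorem, for $v\in\HH$,
\begin{equation}\label{eq:fubini}
|v(F_t)|=0\ \text{ for a.e.\ }t\in C\quad\Longrightarrow\quad|(\psi_C\circ g,v)(S)|=0.
\end{equation}

\begin{proposition}\label{prop:alt}
There is a universal $\kappa_0$ such that the following holds. Let $A_0,A_1$ be disjoint arcs that meet $S$, and let $N$ be an open neighborhood of $A=A_0\cup A_1$. Let $o\in S\setminus N$, $\kappa\ge\kappa_0$, and $\beta>0$. Then there are a compact set $C\subset C_0$ with $|C_0\setminus C|<\beta$ and a function $v\in\HH$ with $|v(F_t)|=0$ for a.e.\ $t\in C$, such that one of the following holds.
\begin{enumerate}[label=\normalfont(\Roman*)]
\item\label{altI} $v=0$ on $A_0\cap S$, $v=1$ on $A_1\cap S$, and $E(v)<\kappa$.
\item\label{altII} $\sum_{i:\,K_i\cap N=\emptyset}(\osc_iv)^2<50/\kappa$ and $v(o)>3/4$. Moreover, $\min_{H\cap S}v<1/8$ for each continuum $H$ separating $A_0$ from $A_1$ such that $N$ misses $H$ and every $K_i$ with $U_i\cap H\ne\emptyset$.
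\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Call $u$ \textit{admissible} if $u=0$ on $A_0\cap S$ and $u=1$ on $A_1\cap S$. Let $\mathcal C$ be the family of compact $C\subset C_0$ with $|C_0\setminus C|<\beta$. We may assume that $E(u)\ge\kappa$ for all $C\in\mathcal C$ and all admissible $u\in\Aa_C$, since otherwise \ref{altI} holds. We shall prove \ref{altII} with $C=C_0$.

Fix $\eta>0$ such that the closed $3\eta$-neighborhood of $A$ lies in $N$. Put
$$S^*=\{q\in S:\dist(q,A)\ge\eta\},\qquad Y=S^*\cap g^{-1}(C_0).$$

\subsection{Extremal weights}
Let $\Theta_C$ be the closed convex set of non-negative $\theta\in\ell^2$ such that $\sum_i\theta_i\osc_iu\ge1$ for all admissible $u\in\Aa_C$. It shrinks as $C$ shrinks. For $C\in\mathcal C$, let $\theta_C$ be its element of least norm. This exists and satisfies
\begin{equation}\label{eq:norm}
\|\theta_C\|_2^2\le1/\kappa.
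\end{equation}
Indeed, the sequences in $\ell^2$ that dominate $(\osc_iu)_i$ for some admissible $u\in\Aa_C$ form a convex set. If $\rho$ is the element of least norm in its closure, then $\|\rho\|_2^2\ge\kappa$ and $\rho/\|\rho\|_2^2\in\Theta_C$.

Call $C\in\mathcal C$ \textit{stable} if $\theta_{C'}\to\theta_C$ in $\ell^2$ as $|C\setminus C'|\to0$, where $C'$ ranges over compact subsets of $C$. The proof of the next lemma is the usual argument of Brezis and Browder \cite{BB}.

\begin{lemma}\label{lem:stable}
Each $C\in\mathcal C$ contains stable sets $C'$ with $|C\setminus C'|$ arbitrarily small.
\end{lemma}

\begin{proof}
For compact $C'\subset C$, let $m(C')$ be the smaller of $1/\kappa$ and $\inf_{\Theta_{C'}}\|\theta\|_2^2$. It increases as $C'$ shrinks. Put $\Phi(C')=m(C')+\Lambda|C'|$ with $\Lambda$ large. Choose $C=C^1\supset C^2\supset\cdots$ such that
$$\Phi(C^{k+1})\ge\Phi(C^k)\quad\text{and}\quad\Phi(C^{k+1})\ge\sup_{C''\subset C^k}\Phi(C'')-1/k.$$
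The intersection $C'$ satisfies $\Phi(C')\ge\lim_k\Phi(C^k)$. Hence $|C\setminus C'|\le1/(\kappa\Lambda)$, and $\Phi(C'')\le\Phi(C')$ for all $C''\subset C'$. If $C''\in\mathcal C$ and $C''\subset C'$, then $\theta_{C''}\in\Theta_{C'}$, so
$$\|\theta_{C''}-\theta_{C'}\|_2^2\le m(C'')-m(C')\le\Lambda|C'\setminus C''|.\qedhere$$
\end{proof}

An \textit{$\eps$-witness} at $q$ for $C\in\mathcal C$ is a cutoff $\phi\in\Aa_C$ at $q$ that vanishes on $A$ and satisfies, for some index $a$,
$$\sum_{i\ne a}(\theta_C)_i\osc_i\phi<\eps.$$

\begin{lemma}\label{lem:null}
The points of $Y$ that have no $\eps$-witness for $C$ form a compact set. Its image under $g$ is a subset of $C$ of measure zero.
\end{lemma}

\begin{proof}
A witness at $q$ also serves for nearby points, which gives compactness. A point $q\in Y$ lies in at most one $K_i$. If $g(q)\notin C$, then Lemma \ref{lem:ring} and the Cauchy--Schwarz inequality give a witness.

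Write $\theta=\theta_C$ and
\begin{equation}\label{eq:ell}
\ell_n(t)=\sum_{i>n:\ t\in g(K_i)}\theta_i.
\end{equation}
The integrals $\int\ell_n=\sum_{i>n}\theta_i\osc_ig$ tend to $0$. So a.e.\ $t$ is a Lebesgue point of all $\ell_n$ and satisfies $\ell_n(t)\to0$. Let $g(q)=t$ be such a level, and choose $n$ with $5\ell_n(t)<\eps$. Let $\chi\in\Aa_C$ be a cutoff at $q$ whose support misses $A$ and each of $K_1,\dots,K_n$ that does not contain $q$. Put
$$\phi=\min\{\chi,(2-|g-t|/\delta)_+\},\qquad J=[t-2\delta,t+2\delta].$$
Then
$$\sum_{i:\,q\notin K_i}\theta_i\osc_i\phi\le\frac1\delta\int_J\ell_n+\sum_{i>n:\ g(K_i)\cap J\ne\emptyset}\theta_i\osc_i\chi.$$
As $\delta\to0$ the first term tends to $4\ell_n(t)$. By dominated convergence the second has a limit that is at most $\ell_n(t)$. So $\phi$ is a witness for small $\delta$.
\end{proof}

Deleting the bad levels from $C$ changes $\theta_C$ and may create new bad points. We therefore keep both the old set and the new one.

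\begin{lemma}\label{lem:tree}
There are sets $C_\omega\in\mathcal C$, indexed by finite binary words and decreasing along each branch, and finite families $\Phi_\omega\subset\Aa_{C_\omega}$, with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\|\theta_{C_{\omega'}}-\theta_{C_\omega}\|_2\le2^{-|\omega|}$ whenever $\omega'$ extends $\omega$.
\item For each word $\omega$ and each $q\in Y$ there are $e\in\{0,1\}$ and $\phi\in\Phi_{\omega e}$ such that $\phi$ is a $2^{-|\omega|}$-witness at $q$ for $C_{\omega'}$, for every $\omega'$ extending $\omega e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose stable sets $C_\omega$ and numbers $\beta_\omega>0$, and require $|C_\omega\setminus C_{\omega'}|<\beta_\omega$ for all extensions $\omega'$ of $\omega$. By stability, (i) holds if $\beta_\omega$ is small enough. At the root take any stable set.

Given $C_\omega$, let $Z$ be the set of points of $Y$ with no $2^{-|\omega|}$-witness for $C_\omega$. Put $C_{\omega0}=C_\omega$. By Lemmas \ref{lem:null} and \ref{lem:stable} there is a stable set $C_{\omega1}\subset C_\omega\setminus g(Z)$ that respects the finitely many requirements made so far. Points of $Y\setminus Z$ have witnesses for $C_{\omega0}$. By Lemma \ref{lem:null}, points of $Z$ have witnesses for $C_{\omega1}$. As $Y$ is compact, finitely many of these witnesses suffice, and they form $\Phi_{\omega0}$ and $\Phi_{\omega1}$. By stability they remain witnesses for all extensions if $\beta_{\omega0}$ and $\beta_{\omega1}$ are small.
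\end{proof}

By (i), the averages $\theta^k=2^{-k}\sum_{|\omega|=k}\theta_{C_\omega}$ converge in $\ell^2$. From now on $\theta$ denotes their limit. We have $\|\theta^k-\theta\|_2\le2^{-k}$ and $\|\theta\|_2\le\kappa^{-1/2}$.

\subsection{Random paths}
Fix cores $K_1',\dots,K_n'$. A \textit{route} is a path $\Gamma$ from $A_0\cap S$ to $A_1\cap S$ for which the preimage of each core is an interval or is empty. In the first case $\Gamma$ \textit{visits} that core. Outside the cores a route has at most $n+1$ \textit{pieces}. For a map $f$ into $\R^k$ with the maximum norm, let $\len_f\Gamma$ be the sum of the diameters of the images of the pieces. The next lemma is a finite form of the duality between modulus and measures on paths \cite{Fug,ADS}.

\begin{lemma}\label{lem:routes}
Let $C\in\mathcal C$, let $f$ be a finite tuple of functions in $\Aa_C$, and let $\eps>0$. For all large $n$, and then for all sufficiently large cores, there is a finitely supported probability measure on routes such that
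$$\mathbb P(\Gamma\text{ visits }K_i')\le(\theta_C)_i+\eps2^{-i}\quad(i\le n),\qquad\mathbb E\len_f\Gamma\le\eps.$$
\end{lemma}

\begin{proof}
Write $\vartheta=\theta_C$, and take $n$ with $\sum_{i>n}\vartheta_i\osc_if<\eps/3$. Take $\tau>0$ and the cores so that $f$ oscillates by less than $\eps/(6(n+1))$ on sets of diameter less than $\tau$ and on radial segments of the collars. Suppose that there is no such measure. By separation of convex sets in $\R^{n+1}$, there are $\rho_1,\dots,\rho_n,L\ge0$, not all zero, such that every route satisfies
\begin{equation}\label{eq:sep}
\sum_{i\text{ visited}}\rho_i+L\len_f\Gamma\ge\sum_{i\le n}\rho_i(\vartheta_i+\eps2^{-i})+L\eps.
\end{equation}
Consider finite chains of points outside the cores, with three kinds of steps from $x$ to $x'$:
\begin{itemize}
\item $x,x'\in K_i$ with $i\le n$, at cost $\rho_i$;
\item $x,x'\in K_i$ with $i>n$, at cost $L\osc_if$;
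\item $x,x'$ are joined off the cores by a path of diameter less than $\tau$, at cost $L|f(x)-f(x')|$.
\end{itemize}
For $x\in S$, let $u(x)$ be the infimum of the costs of chains from $A_0\cap S$ to $x$, and let $d=\min_{A_1\cap S}u$. Locally $|u(x)-u(x')|\le L|f(x)-f(x')|$. Also $\osc_iu\le\rho_i$ for $i\le n$, and $\osc_iu\le L\osc_if$ for $i>n$. Hence $u\in\Aa_C$. If $d>0$, then $\min\{u/d,1\}$ is admissible. So in any case
$$d\le\sum_i\vartheta_i\osc_iu\le\sum_{i\le n}\rho_i\vartheta_i+L\eps/3.$$

Now take a chain from $A_0\cap S$ to $A_1\cap S$. By shortcutting, we may assume that it has at most one step of the first kind for each $i$. Draw such a step along radial segments and through $K_i'$. Draw a step of the second kind inside $K_i$, and one of the third kind along its short path. This gives a route for which the left side of \eqref{eq:sep} exceeds the cost of the chain by at most $L\eps/3$. So the right side of \eqref{eq:sep} is at most $d+L\eps/3$, which contradicts the bound for $d$.
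\end{proof}

By Lemma \ref{lem:ring} and the Lindel\"of property, there is a countable family $\Phi^0\subset\Aa_{C_0}$ of cutoffs vanishing on $A$ with the following property. For each $q\in S^*\setminus Y$ and $\eps>0$, some member is a cutoff at $q$ whose energy is less than $\eps$ after omitting one index, or, if $q$ is a contact point, the two indices of the regions that touch at $q$.

For each word $\omega$ of length $k$, apply Lemma \ref{lem:routes} to $C_\omega$ with $\eps=2^{-k}$. Let $f$ consist of $g$, the members of $\Phi_{\omega'}$ for all initial segments $\omega'$ of $\omega$, and the first $k$ members of $\Phi^0$. Use the same $n$ and the same cores for all words of length $k$, so that $n\to\infty$ and the cores exhaust each $U_i$ as $k\to\infty$. Let $\mathbb P_\omega$ be the resulting measures and let $\mathbb P_k$ be their average. For $q\in S^*$ define
$$\conc(q)=\inf_Q\limsup_{k\to\infty}\mathbb P_k\Big(\Gamma\text{ meets }Q\setminus\bigcup_{a:\,q\in K_a}K_a'\Big),$$
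where $Q$ ranges over neighborhoods of $q$.

\begin{lemma}\label{lem:conc}
If $q$ is not a contact point, then $\conc(q)=0$. If $q\in K_a\cap K_b$ with $a\neq b$, then $\conc(q)\le\min\{\theta_a,\theta_b\}$.
\end{lemma}

\begin{proof}
Let $\phi$ be a component of the tuple $f$ for $\omega$, with $\phi=1$ on $Q$ and $\phi=0$ on $A$. A route that meets $Q\setminus K_a'$ contains a path from $Q$ to $A$ that avoids $K_a'$. Hence $1\le\sum\osc_i\phi+\len_f\Gamma$, where the sum is over the visited $i\ne a$. Taking expectations,
\begin{equation}\label{eq:markov}
\mathbb P_\omega(\Gamma\text{ meets }Q\setminus K_a')\le\sum_{i\ne a}(\theta_{C_\omega})_i\osc_i\phi+2^{1-k}.
\end{equation}
If $q\notin K_a$, we can take $Q$ disjoint from $K_a$.

Let $q\in Y$ and $k_0<k_1\le k$. By Lemma \ref{lem:tree}, all but a fraction $2^{k_0-k_1}$ of the words of length $k$ have in their tuple a $2^{-k_0}$-witness at $q$, drawn from a finite set that is independent of $k$. So $\conc(q)\le2^{-k_0}+2^{k_0-k_1}$, and hence $\conc(q)=0$.

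If $q\notin Y$ is not a contact point, use \eqref{eq:markov} with $\phi\in\Phi^0$ and \eqref{eq:norm}. If $q\in K_a\cap K_b$, the same argument applies, with both indices omitted, to the routes that do not visit both $K_a'$ and $K_b'$. The remaining routes have probability at most $\min\{\theta_a,\theta_b\}+o(1)$.
\end{proof}

\subsection{The conjugate function}
For $x\notin A$, choose a path $\alpha$ from $o$ to $x$ in $\Ch\setminus A$. For a route $\Gamma$, let $s_\Gamma=(-1)^{\alpha\cdot\Gamma}$, where $\alpha\cdot\Gamma$ is the intersection number mod $2$; if $o$ or $x$ lies on $\Gamma$, let $s_\Gamma=0$ instead. Changing $\alpha$ multiplies all $s_\Gamma$ by the same sign. So
$$v_k(x)=|\mathbb E_ks_\Gamma|$$
is well defined. If $x,x'$ lie in a continuum $Z\subset\Ch\setminus A$, then
\begin{equation}\label{eq:vk}
|v_k(x)-v_k(x')|\le2\,\mathbb P_k(\Gamma\text{ meets }Z).
\end{equation}
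By Lemma \ref{lem:conc} and \ref{T2}, a subsequence of $v_k$ converges at every point of $S^*$. The limit $v$ has oscillation at most $2\conc(q)$ at $q$. Also $v(o)\ge1-\conc(o)\ge1-\kappa^{-1/2}$.

Suppose that $\dist(K_i,A)\ge\eta$. Join two points $x,x'\in\partial K_i$ by two radial segments and the core. By \eqref{eq:vk},
\begin{equation}\label{eq:six}
|v(x)-v(x')|\le2\big(\theta_i+\conc(x)+\conc(x')\big)\le6\theta_i.
\end{equation}

\subsubsection*{Small values on separating continua}
Let $H$ be as in \ref{altII}. Cover $H$ by finitely many small balls, each centered at a point of $H\cap S$ or compactly contained in some $U_i$ that meets $H$. We can arrange that for large $k$ each ball is met by $\Gamma$ with probability at most $4\kappa^{-1/2}$. Their union contains a Jordan curve that separates $A_0$ from $A_1$.

Continue $\alpha$ once around this curve. The number $\mathbb E_ks_\Gamma$ changes sign, and within each ball it varies by at most $8\kappa^{-1/2}$. So $v_k\le8\kappa^{-1/2}$ on one of the balls, and the same ball occurs for infinitely many $k$ in our subsequence. If this ball lies in $U_i$, we pass to a point of $H\cap\partial K_i$ as in \eqref{eq:six}. In either case $\min_{H\cap S}v\le14\kappa^{-1/2}$.

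\subsubsection*{Null images}
Let $e_k(t)$ be the probability that $g$ takes the value $t$ on some piece of $\Gamma$, plus
$$\sum_{i:\,t\in g(K_i)}\big(\mathbb P_k(\Gamma\text{ visits }K_i')-\theta_i\big)_+.$$
Then $\int e_k\le2^{-k}(1+2E(g)^{1/2})$. Define $\ell_m$ by \eqref{eq:ell} with the present $\theta$. For a.e.\ $t\in C_0$ we have $e_k(t)\to0$ and $\ell_m(t)\to0$. Fix such a $t$. We claim that $v$ maps $\{q\in F_t:\dist(q,A)\ge2\eta\}$ to a null set.

Take $m$ so large that $\diam K_i<\eta/2$ for $i>m$, and let $q$ be in this set. Near $q$, the set $S_m=\Ch\setminus\bigcup_{i\le m}U_i$ is a disk or a half-disk. By property (2) of tame functions, each small Jordan curve or crosscut in $S_m$ that surrounds $q$ meets $g^{-1}(t)$. Hence $q$ lies on a non-degenerate continuum $Z\subset S_m\cap g^{-1}(t)$ of diameter less than $\eta/2$. As $F_t$ is totally disconnected, the set $I(Z)=\{i:U_i\cap Z\ne\emptyset\}$ is not empty. Put $s=\sum_{i\in I(Z)}\theta_i$.

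A route that meets $Z$ either visits $K_i'$ for some $i\in I(Z)$, or has a piece on which $g$ takes the value $t$. So $v$ oscillates by at most $2s$ on $Z\cap S$, by \eqref{eq:vk}. For each $i>m$ with $\dist(K_i,A)\ge\eta$ fix $c_i\in v(\partial K_i)$. Let $\mu$ be the sum of the point masses $\theta_i\delta_{c_i}$ over those of these $i$ with $t\in g(K_i)$. By \eqref{eq:six}, $|v(q)-c_i|\le8s$ for all $i\in I(Z)$. So either $v(q)$ is one of the $c_i$, or the maximal function of $\mu$ at $v(q)$ is at least $1/16$. By the weak type inequality, these values $v(q)$ form a set of outer measure at most a constant times $\ell_m(t)$. Letting $m\to\infty$ proves the claim.

\subsubsection*{Continuity}
The function $v$ is continuous except at contact points. There its oscillation is at most $\delta_0=2\kappa^{-1/2}$. Since $\theta\in\ell^2$, the oscillation exceeds a given positive number at only finitely many points.

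Let $q$ be a contact point and let $\phi$ be a cutoff at $q$ from Lemma \ref{lem:ring}, supported where $g\notin C_0$. Replace $v$ by $v+\phi\cdot(v(q)-v)$. This removes the discontinuity at $q$ and does not increase the oscillation at any point. It does not increase the oscillation on $\partial K_i$ if $q\in K_i$, and increases it by at most $\osc_i\phi$ otherwise.

At step $j\ge0$, do this at all points where the oscillation exceeds $2^{-j-1}\delta_0$. Use disjoint supports, so small that $v$ changes by at most $2^{1-j}\delta_0$. The uniform limit, still called $v$, is continuous. It is within $4\delta_0$ of the old function and agrees with it on $Y$. By choosing the cutoffs suitably, the total increase of the oscillations in \eqref{eq:six} has $\ell^2$-norm less than $\kappa^{-1/2}$.

Finally, multiply $v$ by a function $\chi\in\Aa_{C_0}$ that vanishes on the $2\eta$-neighborhood of $A$ and equals $1$ outside $N$. The product lies in $\HH$. As $\chi(F_t)$ is finite, the product maps $F_t$ to a null set for a.e.\ $t\in C_0$. Its energy on the sets $K_i$ missing $N$ is at most $(6+1)^2/\kappa$. The remaining requirements of \ref{altII} hold if $\kappa_0$ is large. This proves Proposition \ref{prop:alt}. \qed

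\section{Proof of the main theorem}\label{sec:proof}

\subsection{The list of functions}
Fix points $o_i\in\partial K_i$. A \textit{datum} is a tuple $(A_0,A_1,N,o,\kappa)$ as in Proposition \ref{prop:alt}, in which $A_0,A_1$ are polygonal arcs with rational vertices, $N$ is a neighborhood of $A_0\cup A_1$ of rational radius, $o$ is one of the $o_i$, and $\kappa$ is an integer. There are countably many data. We weaken the two alternatives as follows.
\begin{itemize}
\item[(I$'$)] $v<1/4$ on $A_0\cap S$, $v>3/4$ on $A_1\cap S$, and $E(v)<\kappa$.
\item[(II$'$)] Statement \ref{altII} holds with $1/4$ in place of $1/8$.
\end{itemize}
If a function satisfies \ref{altI} or \ref{altII}, then all nearby functions in $\HH$ satisfy (I$'$) or (II$'$).

\begin{lemma}\label{lem:list}
There is a sequence $v_1,v_2,\dots$ in $\HH$ with the following properties.
\begin{enumerate}[label=\normalfont(V\arabic*)]
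\item\label{V1} For each $m$ there is a flat map $V^m\in\HH^m$, driven by some function, with $\|V^m_j-v_j\|\le2^{-m}$ for $j\le m$.
\item\label{V2} The functions $v_j$ separate the points of $\Ch$.
\item\label{V3} For each datum, some $v_j$ satisfies {\rm(I$'$)} or {\rm(II$'$)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $V^1=0$. Enumerate the data together with all pairs of disjoint closed balls from a countable basis. Let $V^m$ be driven by $g_0$. Choose a tame $g$ close to $g_0$, and $C_0$ of nearly full measure. For a pair of balls take $v\in\Aa_{C_0}$ equal to $0$ on one and to $1$ on the other. For a datum take $v$ from Proposition \ref{prop:alt}, with $\beta$ small. By \ref{H4}, \eqref{eq:fubini}, and Lemmas \ref{lem:add} and \ref{lem:driven}, there is a driven flat map $V^{m+1}$ as close to $(V^m,v)$ as we wish. If these errors decrease fast enough, the coordinates converge in $\HH$ and the limits have the stated properties.
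\end{proof}

\subsection{Finite uniformization}
Fix $m$ and let $V^m$ be driven by $g$. The map $V^m[g]$ is defined near $S$ and equals $V^m$ on $S$. Choose in turn a large $n\ge m$, large cores $K_1',\dots,K_n'$, and a smooth function $g'$ uniformly close to $g$. Let $\Omega_m$ be the complement of these cores. We can arrange that $W=V^m[g']$ is defined on $\overline{\Omega_m}$, and that it has a continuous extension to $\Ch$ with $|W-V^m|\le2^{-m}$ everywhere and $|W-V^m|\le2^{-m}/n$ on the cores. We also arrange that the cores exhaust each $U_i$ as $m\to\infty$.

On $\Omega_m$ we have $|dW|\le L|dg'|$ for some $L$. Give the sphere the smooth metric $(dg')^2+\xi^2d\sigma^2$. In this metric the Dirichlet integral of $g'$ is at most $\xi\int|\nabla g'|$, where the last integral is spherical. So for small $\xi$ each $W_j$ has Dirichlet integral at most $4^{-m}$ on $\Omega_m$.

A smooth metric on the sphere is conformally equivalent to the round one. By Koebe's theorem, a domain bounded by finitely many disjoint Jordan curves is conformally equivalent to a circle domain, and the map extends to a homeomorphism of the closures \cite[Theorems 15.7.9 and 15.3.4]{Con}. We thus obtain disjoint closed round disks $D_1^m,\dots,D_n^m$ and a map $\pi_m$ from their complement $\Omega_m'$ onto $\Omega_m$ that is conformal for the new metric. We normalize it to send $0,1,\infty$ to three fixed points of $S$. We extend it radially from $D_i^m$ onto $K_i'$, so that it becomes a homeomorphism of $\Ch$. Passing to a subsequence, each $D_i^m$ converges to a set $D_i$ that is a closed disk or a point.

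Put $w_j^m=W_j\circ\pi_m$ and $t_{j,l}=\big(\sum_{i>l}(\osc_iv_j)^2\big)^{1/2}$. For $z\in\Ch$ define
$$L^m_{j,l}(r)=\int_{\partial B(z,r)\cap\Omega_m'}|\nabla w_j^m|\,ds+\sum_{i>l:\ D_i^m\cap\partial B(z,r)\ne\emptyset}\diam w_j^m(D_i^m).$$
For a.e.\ $r$, this bounds the sum of the oscillations of $w_j^m$ over the components of $\partial B(z,r)\setminus\bigcup_{i\le l}D_i^m$. By \ref{V1}, the Cauchy--Schwarz inequality, and \eqref{eq:fat},
\begin{equation}\label{eq:circles}
\limsup_{m\to\infty}\int_0^\rho L^m_{j,l}(r)\,dr\le c\,\rho\,t_{j,l}
\end{equation}
with a universal constant $c$. Note also that $w_j^m-v_j\circ\pi_m\to0$ uniformly.

\begin{lemma}\label{lem:limit}
Each $D_i$ is a disk. A subsequence of $\pi_m$ converges uniformly to a continuous surjection $\pi$ with $\pi(D_i)=K_i$ and $\pi^{-1}(U_i)=\inter D_i$. Preimages of continua under $\pi$ are connected.
\end{lemma}

\begin{proof}
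Suppose that along a subsequence $z_m,z_m'\in\overline{\Omega_m'}$ both tend to $z$, while $\pi_m(z_m)\to x$ and $\pi_m(z_m')\to x'$. Then $x,x'\in S$. We claim that $x=x'$.

Let $I_z$ be the set of the at most two indices $a$ such that $D_a$ is a disk containing $z$. Given $k$, choose $l$ so that $t_{j,l}$ is small for $j\le k$. Then choose $\rho<1/k$ so that the annulus $\rho/2\le\sigma(z,\cdot)\le\rho$ misses each $D_i$ with $i\le l$ and $i\notin I_z$. By \eqref{eq:circles}, for large $m$ this annulus contains a circle about $z$ with the following property. On each of its one or two arcs outside $\bigcup_{a\in I_z}D_a^m$, the functions $v_j\circ\pi_m$, $j\le k$, oscillate by less than $1/k$.

Let $k\to\infty$ slowly with $m$. By \ref{V2} the images of these arcs have diameters tending to zero. If there are two arcs, each image joins the two sets $K_a$ with $a\in I_z$. So by (a), along a subsequence the images converge to a single point $q$.

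The circles shrink to $z$ and surround $z_m$ and $z_m'$. Two of the points $0,1,\infty$ stay outside them, and one of these has image $p\ne q$. Suppose that $x\ne q$. By \ref{T2} we can join $x$ to $p$ by a path that avoids $q$ and $\bigcup_{a\in I_z}U_a$. Prolong it by a short path to $\pi_m(z_m)$ that avoids the interiors of the cores $K_a'$, $a\in I_z$. The result must meet the image of one of the arcs, which is impossible for large $m$. So $x=q$, and likewise $x'=q$.

The claim shows that no $D_i$ is a point and that the maps $\pi_m|_{\overline{\Omega_m'}}$ are equicontinuous. Their radial extensions are then equicontinuous too, because $\diam K_i\to0$. Let $\pi$ be a subsequential limit. It is radial on each $D_i$, and it maps no point outside $\inter D_i$ into $U_i$. A uniform limit of homeomorphisms of the sphere is onto, and its preimages of continua are connected.
\end{proof}

\begin{lemma}\label{lem:acl}
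For each $z\in\Ch$, for a.e.\ $r$, and for all $j$, the set $v_j\big(S\cap\pi(\partial B(z,r))\big)$ has measure zero. Consequently, for each subarc $\alpha$ of such a circle,
\begin{equation}\label{eq:acl}
\Big|v_j(\pi(\alpha))\cup\bigcup_{i\in I(\alpha)}v_j(K_i)\Big|\le\sum_{i\in I(\alpha)}\osc_iv_j,
\end{equation}
where $I(\alpha)=\{i:\alpha\cap\inter D_i\ne\emptyset\}$. The set on the left is an interval.
\end{lemma}

\begin{proof}
For a.e.\ $r$, the circle is tangent to no $D_i$. The sum of the oscillations of $v_j\circ\pi$ over the components of $\partial B(z,r)\setminus\bigcup_{i\le l}D_i$ is then at most $\liminf_mL^m_{j,l}(r)$. This bounds the measure in question. By Fatou's lemma and \eqref{eq:circles}, the integral of this bound over $r$ tends to $0$ as $l\to\infty$.
\end{proof}

Finitely many such circles suffice to meet every continuum of diameter at least $\eps$. So each $v_j$ maps the compact set
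$$Z_\eps=\{x\in S:\diam\pi^{-1}(x)\ge\eps\}$$
to a null set. By \ref{V2}, $Z_\eps$ is totally disconnected.

\subsection{The limit is a homeomorphism}
\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $\pi^{-1}(p)$ is a point for each $p\in S$. Then $\pi$ is injective on each $\partial D_i$, hence on each $D_i$ because it is radial there. So $\pi$ is a homeomorphism, and $\pi^{-1}$ is the required map.

Suppose that $Y=\pi^{-1}(p)$ is a non-degenerate continuum. Let $I_p=\{a:p\in K_a\}$ and $G=\Ch\setminus\bigcup_{a\in I_p}U_a$. A point of $Y$ lies in no $D_i$ with $i\notin I_p$.

\subsubsection*{Choice of the arcs}
Since $Z_{1/k}$ is totally disconnected, \ref{T2} gives sets $\gamma_k\subset G\setminus Z_{1/k}$ converging to $p$ with the following properties. Each is a Jordan curve or consists of one or two crosscuts of $G$. Each separates $p$ in $G$ from the points at distance more than $1/k$ from $p$. The fibers of $\pi$ over $\gamma_k$ have diameters tending to $0$ uniformly. Indeed, over $S$ they are smaller than $1/k$, and the others lie in disks $D_i$ of large index.

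Along a subsequence, some component $\alpha_k$ of $\gamma_k$ has $\diam\pi^{-1}(\alpha_k)$ bounded below. Otherwise we may assume that $\pi^{-1}(\gamma_k)$ converges to a set of at most two points. The set $\pi^{-1}(G)$ is the complement of at most two open disks. So it contains a path that avoids those points and joins $Y$ to a point outside $Y$. The image of this path meets $\gamma_k$ for all large $k$, a contradiction.

We may thus choose points in the interior of $\alpha_k$ whose fibers converge to distinct points $z_0,z_1\in Y$. Put $d=\sigma(z_0,z_1)$. As the fibers are small, these points lie on subarcs whose preimages have diameters tending to $d/10$. Approximate these subarcs by polygonal arcs with rational vertices. After passing to a subsequence, we get arcs $A_0^k,A_1^k$ that converge to $p$ and miss $\bigcup_{a\in I_p}K_a$, such that
$$\pi^{-1}(A_e^k)\to Y_e\qquad(e=0,1),$$
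where $Y_e\subset Y$ is a continuum of diameter $d/10$ containing $z_e$. For large $k$ these arcs are disjoint and meet $S$.

The annulus $d/3<\sigma(z_0,\cdot)<2d/3$ is crossed by $\pi^{-1}(\alpha_k)$, so it contains a whole fiber of $\pi$. Since $\bigcup_iU_i$ is dense, it meets some open disk $\inter D_{i_0}$. Fix a non-degenerate compact interval $J\subset(d/3,2d/3)$ such that $\partial B(z_0,r)$ meets $\inter D_{i_0}$ for all $r\in J$. Let $X$ be the union of these circles. We set $o=o_{i_0}$, and take an integer $\kappa\ge\kappa_0$ that is large in terms of $|J|$.

\subsubsection*{The second alternative fails}
Let $k$ be large. If $K_i$ meets $A_0^k\cup A_1^k$, then $i$ is large, so $D_i$ is small and misses $X$. Hence the compact set
$$\pi(X)\cup\bigcup_{i:\,D_i\cap X\ne\emptyset}K_i$$
misses both arcs. Choose $N$ disjoint from this set, so that $(A_0^k,A_1^k,N,o,\kappa)$ is a datum.

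For $r\in J$, the continuum $H=\pi(\partial B(z_0,r))$ separates $A_0^k$ from $A_1^k$. Otherwise the preimage of a path joining them would be a continuum that crosses the circle without meeting it. Suppose that some $v_j$ satisfies (II$'$). Then \eqref{eq:acl} gives, for a.e.\ $r\in J$,
$$\frac12\le\sum_{i:\,D_i\cap\partial B(z_0,r)\ne\emptyset}\osc_iv_j.$$
Integrating over $J$,
$$\frac{|J|}2\le\Big(\sum_i(\diam D_i)^2\Big)^{1/2}\Big(\frac{50}\kappa\Big)^{1/2}.$$
The sum is bounded by a universal constant, so this is false for our $\kappa$.

\subsubsection*{The first alternative fails}
By \ref{V3}, for each large $k$ some $u_k\in\{v_j\}$ satisfies (I$'$) for our datum. After passing to a subsequence, there is $e\in\{0,1\}$ such that $|u_k-u_k(p)|\ge1/4$ on $A_e^k\cap S$ for all $k$. Choose $z\in Y_e$ that does not lie in two of the disks $D_a$, $a\in I_p$.

Let $\rho$ be small and $k$ large in terms of $\rho$. For $\rho\le r\le2\rho$, the circle $\partial B(z,r)$ meets at most one of these disks, and it meets both $Y$ and $\pi^{-1}(A_e^k)$. So it contains an arc joining these two sets outside $\bigcup_{a\in I_p}\inter D_a$. If the image of this arc ends in some $U_i$, then $A_e^k$ also meets $\partial K_i$. Hence \eqref{eq:acl} gives, for a.e.\ such $r$,
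$$\frac14\le\sum_{i\notin I_p:\ D_i\cap\partial B(z,r)\ne\emptyset}\osc_iu_k.$$
Integrate over $[\rho,2\rho]$ and use \eqref{eq:fat}. We find that the disks $D_i$ with $i\notin I_p$ that meet the annulus $\rho\le\sigma(z,\cdot)\le2\rho$ contribute at least a universal $c>0$ to $E(u_k)$.

None of these disks contains $z$, and their diameters tend to zero. So we can choose any finite number of scales $\rho$ such that no disk $D_i$ with $i\notin I_p$ meets two of the annuli. Therefore $E(u_k)\to\infty$, which contradicts $E(u_k)<\kappa$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:quasi} and \ref{cor:local}]
For uniform quasidisks, (c) follows from \eqref{eq:fat}. In Corollary \ref{cor:local}, condition (b) is inherited from the disks $B_i$. Let $u$ be a tent at $h(p)$ supported in $h(N)$, and extend $u\circ h$ by zero. If $\overline{B_i}\subset h(N)$, then $K_i=h^{-1}(\overline{B_i})$. Otherwise $u$ vanishes somewhere on $\overline{B_i}$. In both cases the values of $u\circ h$ on $K_i$ lie in $u(\overline{B_i})$. So (c) again follows from \eqref{eq:fat}, and Theorem \ref{thm:main} applies.
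\end{proof}

\end{document}
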